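# Minimax and Efficient Estimation of Large Precision Matrices with Arbitrary Linear Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal rates for estimating a precision matrix of known structure under the operator norm have so far relied on arranging the variables on a line or a lattice. We develop a theory that needs no geometry. For the Gaussian graphical model on any graph with $p$ vertices and maximum degree $d$, the minimax squared error from $n$ observations is of order $\min\{1,(d+\log p)/n\}$, and a closed-form estimator attains it. We then obtain sharp constants for every model in which the precision matrix lies in a given linear space. Once $n$ is large compared with an effective degree times $\log p$, the minimum variance unbiased estimator exists, is approximately Gaussian, and is locally asymptotically minimax in all norms simultaneously. No bound on the condition number is assumed, and the number of parameters may be almost exponential in $n$. Up to the logarithm, this sample size is necessary even for consistency. Maximum likelihood behaves differently: on an explicit graph it needs order $p^{3/2}$ observations, whereas order $p$ suffice if the graph is ignored.

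## 1 Introduction

Precision matrices describe conditional dependence and enter prediction, discriminant analysis and portfolio selection. When the dimension is comparable to the sample size or larger, they can only be estimated under structural assumptions. One much studied assumption is that the Cholesky factor is banded or nearly so (Bickel and Levina, 2008). Liu and Ren (2020) found the minimax rates for two such classes by inverting local sample covariance matrices.

A Cholesky factor is $k$-banded exactly when the precision matrix is. The banded model is therefore one instance of the following classical problem (Anderson, 1970; Dempster, 1972). Let $\mathcal L$ be a known linear space of symmetric $p\times p$ matrices, and let $\mathcal L_+$ be its positive definite part. We observe
$$X_1,\dots,X_n\ \text{i.i.d.}\ N(0,\Sigma),\qquad \Omega=\Sigma^{-1}\in\mathcal L_+ .$$
For a graph $\mathcal G$ on $\{1,\dots,p\}$, the graphical model $\mathcal L_{\mathcal G}$ requires $\omega_{ij}=0$ for all non-adjacent $i\ne j$. For $\eta>1$ put
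$$\mathcal P_{\mathcal G}(\eta)=\{\Omega\in\mathcal L_{\mathcal G}:\ \eta^{-1}I\preceq\Omega\preceq\eta I\}.$$
Other examples include graphical models with symmetries, Kronecker sums and Toeplitz precision matrices.

A general theory faces two obstacles. (i) The analyses on lines and lattices split the error into a few block diagonal matrices. An expander graph has no such decomposition, and bounding the error row by row loses a factor $\sqrt d$. (ii) The number of parameters is typically far larger than $n$, so the usual likelihood expansions do not apply. A bias that is negligible in every row can add up across rows and dominate the operator norm.

**Main Results.** Our first theorem gives the rate for every graph and every sample size.

**Theorem 1.** *Let $\mathcal G$ have $p\ge2$ vertices and maximum degree $d$. For all $n\ge1$, with constants depending only on $\eta$,*
$$\inf_{\tilde\Omega}\sup_{\Omega\in\mathcal P_{\mathcal G}(\eta)}\mathbb E\|\tilde\Omega-\Omega\|^2\asymp\min\Big\{1,\frac{d+\log p}{n}\Big\}.$$

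The second theorem gives sharp constants and drops the eigenvalue assumption. For any $\Omega\succ0$, let $\xi_\Omega$ be the standard Gaussian vector in $\mathcal L$ for the Fisher inner product $\frac12\operatorname{tr}(\Sigma B\Sigma B')$. When $\Omega\in\mathcal L_+$, its covariance is the Cramér–Rao bound. Write $\|B\|_\Omega=\|\Sigma^{1/2}B\Sigma^{1/2}\|$ and $\mathcal N_r(\Omega)=\{\Omega'\in\mathcal L:\|\Omega'-\Omega\|_\Omega\le r\}$. Define the *effective degree* $v$ and the parameter $\delta$ by
$$v(\Omega)=\big\|\mathbb E(\Sigma^{1/2}\xi_\Omega\Sigma^{1/2})^2\big\|,\qquad \delta=\delta(\Omega)=\sqrt{v(\Omega)\log(2p)/n}.$$

**Theorem 2.** *There are absolute constants $c,C>0$ with the following properties for every $\mathcal L$, every $n\ge1$ and every $\Omega\in\mathcal L_+$.*

*(i) If $\delta\le c$, the uniformly minimum variance unbiased estimator $\hat\Omega$ of the model $\mathcal L_+$ exists. It can be coupled with $\xi_\Omega$ so that, for every seminorm $\nu$,*
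$$\mathbb E\,\nu\big(\sqrt n(\hat\Omega-\Omega)-\xi_\Omega\big)^2\le C\delta^2\,\mathbb E\,\nu(\xi_\Omega)^2 .$$

*(ii) If $\delta\le c$, then for every seminorm $\nu$,*
$$\inf_{\tilde\Omega}\sup_{\Omega'\in\mathcal N_{\sqrt\delta}(\Omega)}n\,\mathbb E_{\Omega'}\nu(\tilde\Omega-\Omega')^2=\big(1+O(\sqrt\delta)\big)\,\mathbb E\,\nu(\xi_\Omega)^2 .$$
*The implied constant is absolute, and $\hat\Omega$ attains this bound.*

*(iii) For all $n$,*
$$\inf_{\tilde\Omega}\sup_{\Omega'\in\mathcal N_{1/2}(\Omega)}\mathbb E_{\Omega'}\|\tilde\Omega-\Omega'\|_\Omega^2\ge c\min\{1,v(\Omega)/n\}.$$

Thus classical efficiency holds within one logarithm of the sample size at which consistency in $\|\cdot\|_\Omega$ becomes impossible. One estimator, with no tuning parameter, is efficient for the operator, Frobenius and entrywise norms and for every linear functional.

The effective degree is easy to bound. It is the least $v$ with $\mathbb E\,\xi_\Omega\Sigma\xi_\Omega\preceq v\Omega$. Comparing Fisher inner products therefore gives
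$$t_1\Omega\preceq\Omega'\preceq t_2\Omega\ \Longrightarrow\ \operatorname{Cov}\xi_{\Omega'}\preceq t_2^2\operatorname{Cov}\xi_\Omega,\quad v(\Omega')\le(t_2/t_1)^2v(\Omega).\tag{1}$$
For a graph, $v(I)=d+2$, so $n\gg(d+1)\log p$ suffices on $\mathcal P_{\mathcal G}(\eta)$. For Toeplitz matrices of bandwidth $k\le p/2$, we have $v(I)\le8(k+1)/p$, and the theorem can apply with $n=1$.

The maximum likelihood estimator $\hat\Omega^{\rm ML}$ cannot be used in either theorem.

**Theorem 3.** *For every $p=2^j\ge4$ there are a graph $\mathcal G$ and $\Omega\in\mathcal P_{\mathcal G}(4)$ such that, for $p\le n\le p^2$ and an absolute $c>0$,*
$$\mathbb P\big(\|\hat\Omega^{\rm ML}-\Omega\|\ge c\min\{1,p^{3/2}/n\}\big)\ge c .$$

For $p\ll n\le p^{3/2}$, maximizing the likelihood under the correct graph is inconsistent, although the inverse sample covariance matrix is consistent.

**Related Literature.** The closest rate results are those of Hu and Negahban (2017) and Liu and Ren (2020) on the line, which build on Cai, Zhang and Zhou (2010), and of Chen and Sanz-Alonso (2024) on lattices. The last paper also treats ill-conditioned matrices. For a general known graph, Wiesel and Hero (2012) proposed local inversion, and Meng et al. (2014) bounded its Frobenius error. For an unknown graph the squared rate is $d^2\log p/n$ in the sparse regime (Cai, Liu and Zhou, 2016; Ren et al., 2015). Known zeros in the *covariance* matrix can be handled by a linear estimator (Levina and Vershynin, 2012).

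The estimator $\hat\Omega$ is the "exact estimator" of Martin-Löf (1977), whose efficiency in fixed dimension is due to Höglund (1974); see Forbes and Lauritzen (2015). Wiesel, Eldar and Hero (2010) computed it for decomposable graphs. Likelihood theory in growing dimension, as in Portnoy (1988), needs fewer parameters than observations. Efficient estimation of individual functionals is studied by Ren et al. (2015) and Koltchinskii (2021). Soloff, Guntuboyina and Jordan (2020) showed that sign constraints can harm maximum likelihood in operator norm.

**Organization of the Paper.** Section 2 defines the estimators. Sections 3, 4 and 5 prove Theorems 1, 2 and 3. The supplement contains a discussion and the proofs of the technical lemmas.

**Notation.** We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms. Matrix spaces carry the Frobenius inner product, and $\sigma_i(B)$ is the $i$-th largest singular value. For a random $Y$, set $\|Y\|_{L^q}=(\mathbb E\|Y\|^q)^{1/q}$ and $\nu_2(Y)=(\mathbb E\nu(Y)^2)^{1/2}$. The derivative of $f$ is $Df$, and $\partial_hf=Df\,h$. The $n\times p$ data matrix is $\mathbf Z$. The map $\mathbf P_\eta$ symmetrizes a matrix and clips its eigenvalues to $[\eta^{-1},\eta]$. By Weyl's inequality, it at most doubles the operator distance to any symmetric matrix with spectrum in that interval. Constants $c,C$ may change from line to line. Standard Gaussian facts (F1)–(F4) are listed in Section B.

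## 2 Methodologies

### 2.1 Estimation Procedure on a Graph

Let $S_i$ consist of vertex $i$ and its neighbors. Define $\check\Omega$ by letting its $i$-th row equal
$$(n-|S_i|-1)\,e_i^T(\mathbf Z_{S_i}^T\mathbf Z_{S_i})^{-1}$$
on $S_i$ and zero elsewhere. Put $\tilde\Omega^{\rm loc}=\mathbf P_\eta(\check\Omega)$ if $n>d+2$, and $\tilde\Omega^{\rm loc}=I$ otherwise. This is the local inversion of Wiesel and Hero (2012), with rows scaled to be unbiased before clipping.

### 2.2 Estimation Procedure for a Linear Model

Consider one observation $x\sim N(0,\Theta^{-1})$ in $\mathbb R^N$. Let $V$ be a linear space of $N\times N$ matrices that is closed under transposition. Let $B_1,\dots,B_m$ be an orthonormal basis of $V$, and $P$ the orthogonal projection onto it. For $y\in\mathbb R^N$ define $M_y:V\to\mathbb R^N$ by $M_yB=By$. Set
$$M=M_x,\qquad R=(M^*M)^{-1},\qquad \Pi=MRM^*,\qquad b=\sum_{k,l}R_{kl}B_lB_kx .$$
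The **divergence estimator** is
$$\tilde\Theta=R\,\{P(I-\Pi)-M^*b\}.\tag{2}$$
Without $\Pi$ and $b$, this is the score matching estimator studied by Forbes and Lauritzen (2015). The two corrections remove its bias exactly. To see this, note that
$$\partial_h(MR)=(I-\Pi)M_hR-MRM_h^*MR.\tag{3}$$
For $U\in V$ let $F_U=MRU$. Taking the trace in (3) gives $\operatorname{div}F_U=\langle U,\tilde\Theta\rangle$. If $\Theta\in V$ and $F_U,DF_U$ are square integrable, integration by parts yields
$$\mathbb E\langle U,\tilde\Theta\rangle=\mathbb E\langle\Theta x,F_U\rangle=\mathbb E\langle M\Theta,MRU\rangle=\langle U,\Theta\rangle.\tag{4}$$
Vector fields of this type are familiar from Malliavin calculus and from Rugh's (1997) formula for the microcanonical temperature.

Now return to $\mathcal L$, and choose any preconditioner $\Omega_0\succ0$. Take $N=np$ and
$$x=(\Omega_0^{1/2}X_i)_{i\le n},\qquad V=\{I_n\otimes\Omega_0^{-1/2}B\Omega_0^{-1/2}:B\in\mathcal L\}.\tag{5}$$
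This identifies $\mathcal L$ with $V$ and $\Omega$ with $\Theta$. Let $\tilde\Omega[\Omega_0]\in\mathcal L$ correspond to $\tilde\Theta$. It is computed by linear algebra in polynomial time.

The projection $T$ of $\mathbf Z^T\mathbf Z$ onto $\mathcal L$ is complete and sufficient. Hence all unbiased estimators have the same conditional mean given $T$, and this is $\hat\Omega$. In particular,
$$\hat\Omega=\mathbb E\big(\tilde\Omega[\Omega_0]\mid T\big)\tag{6}$$
*does not depend on $\Omega_0$*, as long as (4) holds. We may therefore analyze $\hat\Omega$ with the ideal choice $\Omega_0=\Omega$. This is why Theorem 2 involves no condition number.

## 3 Rate Optimality under the Operator Norm

Let $G$ be the standard Gaussian vector in $V$, and define
$$s=\max_{B\in V,\ \|B\|_F=1}\|B\|,\qquad \gamma^2=\Big\|\sum_kB_k^TB_k\Big\|,\qquad w^2=\mathbb E\|G\|^2 .$$
Then $s\le\gamma\le w$. Put $|y|_V=\|M_y\|$ and $\rho=1/\sigma_{\min}(M)$. We use the following condition, with a constant $a\ge1$:
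$$a^{-1}I\preceq\Theta\preceq aI,\qquad \mathbb E|x|_V^2\le a^2,\qquad \mathbb P(\rho\le a)\ge\tfrac12 .\tag{A}$$

### 3.1 Minimax Upper Bound under the Operator Norm

We allow the graph to be only approximately correct. Let $\Omega^c$ keep the entries of $\Omega$ at non-edges and be zero elsewhere.

**Theorem 4.** *For every graph $\mathcal G$ with $p\ge2$ and every $\eta^{-1}I\preceq\Omega\preceq\eta I$,*
$$\mathbb E\|\tilde\Omega^{\rm loc}-\Omega\|^2\le C(\eta)\Big\{\frac{d+\log p}n+\|\Omega^c\|^2+(d+1)\max_i|\operatorname{row}_i(\Omega^c)|^2\Big\}.$$

*Proof.* The main step is the following lemma, proved in Section C.

**Lemma 1.** *Assume (A) and $w^2+s^2\log(2N)\le c(a)$. Then $F_U$ and $DF_U$ are square integrable. If also $\|\mathbb E\tilde\Theta\|\le a$, then for every seminorm $\nu$,*
$$\nu_2(\tilde\Theta-\mathbb E\tilde\Theta)\le C(a)\,\nu_2(G).$$

The loss is at most $\eta^2$, so we may assume that the expression in braces is small. Let $x=(X_i)_{i\le n}$. Let $V$ consist of all $I_n\otimes B$ in which row $i$ of $B$ is supported on $S_i$, with no symmetry imposed.

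The operator $M^*M$ acts on row $i$ as $\mathbf Z_{S_i}^T\mathbf Z_{S_i}/n$. View $x$ as $\mathbf Z$, and let $U=I_n\otimes U_0$, where $U_0$ has rows $u_i$. The $i$-th column of $F_U$ is then $n\mathbf Z_{S_i}W_iu_i$, with $W_i=(\mathbf Z_{S_i}^T\mathbf Z_{S_i})^{-1}$. Its divergence with respect to the $i$-th column of $\mathbf Z$ is $n(n-|S_i|-1)e_i^TW_iu_i$. Thus $\tilde\Theta=I_n\otimes\check\Omega$.

Here $s^2=1/n$. A $p\times p$ matrix with at most $d+1$ independent standard Gaussian entries in each row and column, and zeros elsewhere, has mean squared norm at most $C(d+\log p)$ (Bandeira and van Handel, 2016). So $w^2\le C(d+\log p)/n$. The singular values of an $n\times k$ standard Gaussian matrix lie within $\sqrt k+t$ of $\sqrt n$ with probability at least $1-2e^{-t^2/2}$ (Davidson and Szarek, 2001). A union bound over the sets $S_i$ gives (A) with $a=C(\eta)$.

By the inverse Wishart mean, row $i$ of $\mathbb E\check\Omega$ is $\Sigma_{SS}^{-1}e_i$, where $S=S_i$. From $\Sigma\Omega=I$,
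$$\Sigma_{SS}^{-1}e_i-\Omega_{S,i}=\Sigma_{SS}^{-1}\Sigma_{SS^c}\Omega_{S^c,i}.$$
A matrix $B$ whose rows are supported on the $S_i$ and have length at most $t$ satisfies $|By|^2\le t^2\sum_i|y_{S_i}|^2\le t^2(d+1)|y|^2$. Therefore
$$\|\mathbb E\check\Omega-\Omega\|\le\|\Omega^c\|+\eta^2\sqrt{d+1}\,\max_i|\operatorname{row}_i(\Omega^c)|.$$
In particular $\|\mathbb E\check\Omega\|\le\eta+1$. Lemma 1 gives $\mathbb E\|\check\Omega-\mathbb E\check\Omega\|^2\le Cw^2$, which completes the proof. ∎

**Remark 1.** Theorem 4 covers polynomial decay in any geometry. Let $\varrho_{ij}\ge1$ be symmetric with $\#\{j\ne i:\varrho_{ij}\le k\}\le Ck$ for all $i$ and $k\ge1$. Suppose $|\omega_{ij}|\le C\varrho_{ij}^{-\alpha-1}$ for $i\ne j$, with $\alpha>0$. For the graph $\{\varrho_{ij}\le k\}$, dyadic summation bounds both bias terms by $Ck^{-2\alpha}$. Taking $k\asymp n^{1/(2\alpha+1)}$ gives the rate $n^{-2\alpha/(2\alpha+1)}+\log p/n$. The case $\varrho_{ij}=|i-j|$ contains the class $\mathcal Q_\alpha$ of Liu and Ren (2020), on which they showed this rate to be optimal.

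### 3.2 Minimax Lower Bound

We prove the lower bound for all models and losses at once. Use (5) with $\Omega_0=\Omega$. Then $\sqrt2G$ corresponds to $\xi_\Omega/\sqrt n$, and
$$\gamma^2=\frac{v(\Omega)}{2n},\qquad w^2=\frac{\mathbb E\|\xi_\Omega\|_\Omega^2}{2n}\le C\delta^2,\tag{7}$$
where the inequality follows from (F3).

**Theorem 5.** *For every $\Omega\in\mathcal L_+$, $0<r\le1/2$ and seminorm $\nu$, with an absolute $C$,*
$$\inf_{\tilde\Omega}\sup_{\Omega'\in\mathcal N_r(\Omega)}n\,\mathbb E_{\Omega'}\nu(\tilde\Omega-\Omega')^2\ge(1-Cr-Cw/r)\,\mathbb E\nu(\xi_\Omega)^2 .$$

*Proof.* Put $\epsilon=w/r$. We may assume that $r+\epsilon$ is small. We observe $x\sim N(0,(I+\theta)^{-1})$, where $\theta\in K=\{\theta\in V:\|\theta\|\le r\}$. Take as prior the law of $G/\sqrt\epsilon$ conditioned on $K$.

Choose a smooth $g$ with $g(t)=-\log(1+t)$ on $[-r,r]$ and $|g''-1|\le Cr$ on $\mathbb R$. The posterior $\pi_x$ is obtained by conditioning on $K$ the following probability measure on $V$:
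$$q_x(d\theta)\propto\exp\Big\{-\tfrac12\operatorname{tr}g(\theta)-\tfrac12x^T\theta x-\tfrac\epsilon2\|\theta\|_F^2\Big\}\,d\theta .$$
Since $\operatorname{tr}f(\theta)$ is convex for convex $f$, the Hessian of the potential is within $C(r+\epsilon)$ of $I/2$.

We first show that the conditioning has little effect. Let $\zeta_x=\pi_x(\|\theta\|>r/2)$. By Markov's inequality with fourth moments,
$$\mathbb E\zeta_x\le\mathbb P\big(\|G\|>w/(2\sqrt\epsilon)\big)\le C\epsilon^2 .$$
The measure $q_x$ is uniformly log-concave, so it satisfies a Poincaré inequality with an absolute constant. Apply this to the function that equals $1$ on $K/2$, equals $0$ outside $K$, and is affine in $\|\theta\|$ in between. Its Lipschitz constant is at most $2s/r\le2\epsilon$. Hence $q_x(K/2)\,q_x(K^c)\le C\epsilon^2q_x(K\setminus(K/2))$. Dividing by $q_x(K)$ gives $(1-\zeta_x)q_x(K^c)\le C\epsilon^2\zeta_x$, so $q_x(K^c)\le2\zeta_x$.

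Next we use Caffarelli's (2000) contraction theorem, in the form given by Chewi and Pooladian (2023). If $\nabla^2\Phi_1\preceq\beta I$ and $\nabla^2\Phi_2\succeq\alpha I$, the Brenier map from $e^{-\Phi_1}$ to $e^{-\Phi_2}$ is $\sqrt{\beta/\alpha}$-Lipschitz. Apply it to the map from $G$ to $q_x$ and to its inverse. The derivative of this map is symmetric and positive, hence within $C(r+\epsilon)$ of $\sqrt2I$. By (F2), under $q_x$ we can write
$$\theta=\mu_x+\sqrt2G+J,\qquad \nu_2(J)\le C(r+\epsilon)\nu_2(G).$$

Fix $x$ and an estimate $\tilde\theta$. By (F1), $Y=\nu(\sqrt2G+\mu_x-\tilde\theta)$ stochastically dominates $Y_0=\nu(\sqrt2G)$. Consequently
$$\mathbb E\,Y^2\mathbf 1\{\theta\in K\}\ge\mathbb EY_0^2-(2\zeta_x\mathbb EY_0^4)^{1/2}\ge(1-C\sqrt{\zeta_x})\,\mathbb EY_0^2 .$$
Since $\pi_x\ge q_x$ on $K$, the triangle inequality bounds the posterior risk below by $(1-Cr-C\epsilon-C\sqrt{\zeta_x})\,\mathbb EY_0^2$. Averaging over $x$ proves the theorem. ∎

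Fix a small $r$, and apply Theorem 5 with the sample size $\max\{n,\lceil Cr^{-2}\mathbb E\|\xi_\Omega\|_\Omega^2\rceil\}$. Extra observations cannot increase the minimax risk. So, for every $n$,
$$\inf_{\tilde\Omega}\sup_{\Omega'\in\mathcal N_r(\Omega)}\mathbb E_{\Omega'}\|\tilde\Omega-\Omega'\|_\Omega^2\ge c(r)\min\{1,\mathbb E\|\xi_\Omega\|_\Omega^2/n\}.\tag{8}$$

*Proof of Theorem 1.* Theorem 4 and the boundedness of the loss give the upper bound. For $r\le1-1/\eta$ we have $\mathcal N_r(I)\subset\mathcal P_{\mathcal G}(\eta)$. The matrix $\xi_I$ has independent $N(0,1)$ entries on the edges and $N(0,2)$ entries on the diagonal. A column of degree $d$ and the largest diagonal entry show that $\mathbb E\|\xi_I\|^2\ge c(d+\log p)$. Now apply (8). ∎

## 4 Efficiency under General Norms

**Theorem 6.** *Let $\Omega\in\mathcal L_+$, $a^{-1}\Omega\preceq\Omega_0\preceq a\Omega$ and $\delta(\Omega)\le c(a)$. Then $\tilde\Omega[\Omega_0]$ is unbiased on all of $\mathcal L_+$. Under $\Omega$, it can be coupled with $\xi_\Omega$ so that, for every seminorm $\nu$,*
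$$\nu_2\big(\sqrt n(\tilde\Omega[\Omega_0]-\Omega)-\xi_\Omega\big)\le C(a)\big(\delta+\|\Omega_0-\Omega\|_\Omega\big)\,\nu_2(\xi_\Omega).$$

*Proof.* We need two more lemmas, proved in Section D.

**Lemma 2.** *In the setting of Lemma 1, suppose that $V$ consists of symmetric matrices and contains $\Theta$. Put $Q=P(xx^T-\Theta^{-1})$ and $\kappa=w+\|\Theta-I\|+\|M^*M-I\|_{L^8}$. There is a coupling of $x$ and $G$ such that, for every seminorm $\nu$,*
$$\nu_2(\tilde\Theta-\Theta+Q)+\nu_2(Q+\sqrt2G)\le C(a)\,\kappa\,\nu_2(G).$$

**Lemma 3.** *Let $A_1,\dots,A_m$ be matrices of a common size with*
$$(\langle A_k,A_l\rangle)_{k,l}\preceq I,\qquad\sum_kA_kA_k^T\preceq\gamma^2I,\qquad\sum_kA_k^TA_k\preceq\gamma^2I.\tag{9}$$
*Let $z$ be standard Gaussian and $H=(\langle A_kz,A_lz\rangle)_{k,l}$. If $\gamma^2\log(2m)\le1$, then $\|H-\mathbb EH\|_{L^8}\le C\gamma\sqrt{\log(2m)}$.*

Use (5), and write $r=\|\Omega_0-\Omega\|_\Omega$, so that $\|\Theta-I\|\le Cr$. By (1), (7) applied at $\Omega_0$, and $m\le p^2$, both $w$ and $\gamma\sqrt{\log(2m)}$ are at most $C\delta$. Since $s^2\le\min\{\gamma^2,1/n\}$,
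$$s^2\log(2N)\le\gamma^2\log(2p)+s^2\log(s^{-2})\le C\delta .$$
The operator $\mathbb EM^*M$ has quadratic form $\|B\Theta^{-1/2}\|_F^2$. It therefore lies between $a^{-1}I$ and $aI$, and within $Cr$ of $I$. Lemma 3 with $A_k=B_k\Theta^{-1/2}/\sqrt a$ gives $\|M^*M-\mathbb EM^*M\|_{L^8}\le C\delta$. Hence (A) holds with $2a$ in place of $a$, and $\kappa\le C(\delta+r)$.

By Lemma 1, $F_U$ and $DF_U$ are square integrable. They are homogeneous in $x$. By polar coordinates they are then square integrable under every nondegenerate centered Gaussian law. So (4) holds throughout $\mathcal L_+$.

Lemma 2 now couples $\sqrt n(\tilde\Omega[\Omega_0]-\Omega)$ with $\xi_{\Omega_0}$, with relative error $C(\delta+r)$. The two Fisher inner products agree up to a factor $1+O(r)$. We may thus write $\xi_{\Omega_0}=(I+E)\xi_\Omega$, where the operator $E$ on $\mathcal L$ has norm at most $Cr$ in the Fisher metric at $\Omega$. Fact (F1) finishes the proof. ∎

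*Proof of Theorem 2.* Take $\Omega_0=\Omega$ in the preceding proof. All constants are then absolute, and $\hat\Omega$ exists by (6). The statistic $Q$ is a function of $T$. By Jensen's inequality,
$$\nu_2\big(\mathbb E(\tilde\Theta\mid T)-\Theta+Q\big)\le\nu_2(\tilde\Theta-\Theta+Q).$$
Lemma 2 with $\kappa\le C\delta$ gives (i).

The lower bound in (ii) is Theorem 5 with $r=\sqrt\delta$, together with (7). For $\Omega'\in\mathcal N_{\sqrt\delta}(\Omega)$, (1) gives $\delta(\Omega')\le3\delta$ and $\nu_2(\xi_{\Omega'})\le(1+\sqrt\delta)\nu_2(\xi_\Omega)$. After decreasing $c$, the upper bound follows from (i) at $\Omega'$. Finally, (iii) follows from (8), since $\mathbb E\|\xi_\Omega\|_\Omega^2\ge v(\Omega)$. ∎

When the spectrum is bounded, efficiency is also attainable in polynomial time. Compute $\Omega_0=\mathbf P_\eta(\tilde\Omega[I])$ from the first $n_1\le n/2$ observations. Let $\tilde\Omega^{\rm two}=\tilde\Omega[\Omega_0]$, computed from the remaining ones.

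**Corollary 1.** *Let $\Omega\in\mathcal L_+$ have spectrum in $[\eta^{-1},\eta]$, and let $\delta_1=\delta\sqrt{n/n_1}\le c(\eta)$. There is a coupling such that, for every seminorm $\nu$,*
$$\nu_2\big(\sqrt n(\tilde\Omega^{\rm two}-\Omega)-\xi_\Omega\big)\le C(\eta)(\delta_1+n_1/n)\,\nu_2(\xi_\Omega).$$

*Proof.* Theorem 6 for the first subsample and (7) give $\|\Omega_0-\Omega\|_{L^2}\le C\delta_1$. Apply Theorem 6 to the second subsample conditionally on $\Omega_0$, with $a=\eta^2$. Replacing $\sqrt{n-n_1}$ by $\sqrt n$ costs $Cn_1/n$. ∎

**Remark 2.** For a $d$-regular graph with $d\gg\log p$, one has $\mathbb E\|\xi_I\|^2=(4+o(1))d$ (Bandeira and van Handel, 2016). When $n\gg d\log p$, the local minimax squared operator error at $I$ is therefore $(4+o(1))d/n$.

## 5 Sub-optimality of Maximum Likelihood

*Proof of Theorem 3.* Let $k=p/4$. Let $O$ be a $k\times k$ orthogonal matrix with entries $\pm k^{-1/2}$, and let $J$ have all entries $k^{-1/2}$. Split the vertices into groups $V_1,\dots,V_4$ of size $k$. The non-edges of $\mathcal G$ are the pairs in $V_1\times V_2$ with $O_{ij}<0$, and all pairs in $V_3\times V_4$. Take
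$$\Omega=\begin{pmatrix}I&0&I/2&0\\0&I&O^T/2&0\\I/2&O/2&I&0\\0&0&0&I\end{pmatrix}\in\mathcal L_{\mathcal G}.$$
Its eigenvalues are $1$ and $1\pm2^{-1/2}$. In this proof, $P$ is the projection onto $\mathcal L'=\Sigma^{1/2}\mathcal L_{\mathcal G}\Sigma^{1/2}$. Put
$$\Delta=\Sigma^{1/2}(\hat\Omega^{\rm ML}-\Omega)\Sigma^{1/2},\qquad Q=P\big(\Omega^{1/2}\mathbf Z^T\mathbf Z\,\Omega^{1/2}/n-I\big).$$
The likelihood equation is
$$Q=-\Delta+P(W),\qquad W=\Delta^2(I+\Delta)^{-1}.\tag{10}$$

*A test direction.* Let $[B]$ be the symmetric matrix with $(1,2)$ block $B$, $(2,1)$ block $B^T$, and zeros elsewhere. The $(1,2)$ block of $\Omega[B]\Omega$ is $B$, and its $(3,4)$ block is zero. Its only nonzero diagonal block is the third, which equals $(BO^T+OB^T)/4$. Set
$$U_0=\Omega^{1/2}[O]\Omega^{1/2},\qquad U_1=\Omega^{1/2}[J]\Omega^{1/2},\qquad U=U_0+U_1 .$$
The matrix $J+O$ is supported on edges, so $U\in\mathcal L'$. The matrix $J-O$ is supported on non-edges, so $U_1-U_0\perp\mathcal L'$. Moreover $\|U_0\|\le2$, $\|U_1\|_*\le4\sqrt k$ and $\|U\|_F\le C\sqrt k$. Pairing (10) with $U$ gives
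$$Y:=\langle U,Q\rangle-\langle U_0,Q^2\rangle=\langle U_1,W-2\Delta\rangle+\langle U_0,W-Q^2\rangle .$$
Suppose $\|\Delta\|\le\epsilon\le1/4$. Then (10) gives $\|\Delta+Q\|_F\le\frac43\epsilon\|\Delta\|_F$. Hence $\|\Delta\|_F\le\frac32\|Q\|_F$ and $\|W-Q^2\|_*\le C\epsilon\|Q\|_F^2$. On this event,
$$|Y|\le C\epsilon(\sqrt k+\|Q\|_F^2).\tag{11}$$

*The mean of $Y$.* Let $u_i=\Omega^{1/2}e_i$. The matrices $C_{ij}=(u_iu_j^T+u_ju_i^T)/\sqrt2$, indexed by non-edges, span the orthogonal complement of $\mathcal L'$ among symmetric matrices. They are orthonormal, since $\langle C_{ij},C_{i'j'}\rangle=\omega_{ii'}\omega_{jj'}+\omega_{ij'}\omega_{ji'}$. Also $C_{ij}^2=(u_iu_i^T+u_ju_j^T)/2$.

The squares of an orthonormal basis of all symmetric matrices sum to $\frac{p+1}2I$. The vector $Q$ is centered, with covariance $2/n$ times the identity on $\mathcal L'$. Thus
$$\mathbb EQ^2=\frac2n\Big(\frac{p+1}2I-\sum_{\text{non-edges}}C_{ij}^2\Big).$$
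Now $\operatorname{tr}U_0=0$, while $u_i^TU_0u_i$ is $1/2$ on $V_3$ and zero elsewhere. Therefore $\mathbb EY=k^2/(2n)$.

*Conclusion.* We have $\mathbb E\|Q\|_F^2\le Ck^2/n$, so Gaussian hypercontractivity gives $\mathbb E\|Q\|_F^4\le Ck^4/n^2$. Since $n\le p^2$, it follows that $\mathbb EY^2\le C(k/n+k^4/n^2)\le Ck^4/n^2$. By (11) and Cauchy–Schwarz,
$$\frac{k^2}{2n}\le C\epsilon\Big(\sqrt k+\frac{k^2}n\Big)+C\frac{k^2}n\,\mathbb P(\|\Delta\|>\epsilon)^{1/2}.$$
Taking $\epsilon=c\min\{1,k^{3/2}/n\}$ proves the theorem. ∎

# Supplement

## A Discussion

Our results assume Gaussian data and a known structure. Theorem 1 has no logarithmic loss, but a factor $\log(2p)$ separates the sufficient and necessary sample sizes in Theorem 2. We do not know whether $n\gg\mathbb E\|\xi_\Omega\|_\Omega^2$, which is necessary by (8), always suffices. Nor do we know how to compute $\hat\Omega$ in polynomial time; Corollary 1 provides a substitute when the spectrum is bounded. Remark 1 covers entrywise decay. It does not recover the rate for the larger class $\mathcal P_\alpha$ of Liu and Ren (2020).

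## B Preliminary Lemmas

We use Gaussian concentration for Lipschitz functions and the following standard facts.

**(F1)** If $Y,Y'$ are centered Gaussian and $\operatorname{Cov}Y\preceq t^2\operatorname{Cov}Y'$, then $\nu_2(Y)\le t\,\nu_2(Y')$. For fixed $y$, $\nu(Y+y)$ stochastically dominates $\nu(Y)$ (Anderson's inequality). Also $\mathbb E\nu(Y)^4\le C\nu_2(Y)^4$.

**(F2)** (Pisier, 1986.) Let $x,x'$ be independent copies of a centered Gaussian vector, and let $q\ge1$. For a vector-valued $f$ in the Gaussian Sobolev space $W^{1,q}$,
$$\mathbb E\,\nu(f(x)-\mathbb Ef)^q\le(\pi/2)^q\,\mathbb E\,\nu(\partial_{x'}f(x))^q .$$
If $f$ takes values in $V$ and $\operatorname{Cov}x\preceq aI$, then conditioning on $x$ and using (F1) gives
$$\nu_2(f-\mathbb Ef)\le\tfrac\pi2\sqrt a\,\|Df\|_{L^2}\,\nu_2(G).\tag{B.1}$$

**(F3)** (Noncommutative Khintchine inequality; Lust-Piquard, 1986.) For symmetric $A_i$, independent standard Gaussian $g_i$ and even $q$,
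$$\mathbb E\operatorname{tr}\Big(\sum g_iA_i\Big)^q\le(Cq)^{q/2}\operatorname{tr}\Big(\sum A_i^2\Big)^{q/2}.$$

**(F4)** A rational function that is square integrable together with its pointwise derivative belongs to $W^{1,2}$. Indeed, it has no pole on almost every line parallel to a coordinate axis, so it is smooth on those lines. This justifies (4) and our uses of (F2).

The next two lemmas control the singularities of (2). For $t>0$ define
$$\Psi_B(t)=\sum_i\log\big(1+\sigma_i(B)^2/t^2\big).$$

**Lemma B.1.** *Let $\mathcal K\subset\{B\in V:\|B\|_F=1,\ \Psi_B(t)\le l\}$. Then $\mathcal K$ contains a $Ct\sqrt l$-net in Frobenius norm with at most $4\exp(Cw^2l)$ elements.*

*Proof.* Let $e_B(t)=\sum_i\min\{\sigma_i(B)^2,t^2\}$. Termwise comparison gives
$$e_B(t)\le2t^2\Psi_B(t),\qquad e_B(t)\le-t^3\Psi_B'(t).$$
We claim that a unit $B\in V$ can be estimated from $B+uG$ with mean squared Frobenius error at most $Ce_B(uw)$. For $u\ge1$ the estimate $0$ works, since $e_B(uw)=1$.

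For $u<1$, use soft thresholding $\mathcal S$ of the singular values at level $\lambda=2uw$. This map is $1$-Lipschitz in Frobenius norm. Let $E$ be the point nearest to $uG$ in the operator norm ball of radius $\lambda$. The distance $\|uG-E\|_F$ is $u$-Lipschitz in $G$ and has median zero. Its second moment is thus at most $Cu^2\le Ce_B(uw)$. By Weyl's inequality, $\sigma_i(\mathcal S(B+E))\le\sigma_i(B)$. So $B'=\mathcal S(B+E)-B$ satisfies $\sigma_{2i-1}(B')\le2\min\{\sigma_i(B),\lambda\}$, and $\|B'\|_F^2\le8e_B(\lambda)$. This proves the claim.

Now let $B$ be uniform on a maximal $C_0t\sqrt l$-separated subset $\mathcal K_0$ of $\mathcal K$. Let $\operatorname{mmse}(u)$ be its Bayes squared error given $B+uG$, and put $u_0=t/w$. The identity of Guo, Shamai and Verdú (2005) expresses the mutual information as
$$I(B;B+u_0G)=\int_{u_0}^\infty\frac{\operatorname{mmse}(u)}{u^3}\,du\le Cw^2\,\mathbb E\Psi_B(t)\le Cw^2l .$$
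Also $\operatorname{mmse}(u_0)\le Ct^2l$. For large $C_0$, we can therefore identify $B$ from $B+u_0G$ with probability at least $1/2$. Fano's inequality gives $\frac12\log|\mathcal K_0|\le Cw^2l+\log2$. ∎

**Lemma B.2.** *Let $q\ge1$. Under (A), if $w\le c(a,q)$ and $s^2\log(2N)\le1$, then $\mathbb E\rho^q\le(2N)^{C(a,q)}$.*

*Proof.* Put $k=32q$ and assume $w^2\le1/k$. A unit $B\in V$ then has $\|B\|^2\le1/k$. By concavity of the logarithm,
$$\Psi_B(t)\ge k\log\big(1+1/(kt^2)\big)\ge k\log(1/t)\qquad(t\le1/k).$$
Fix such a $t$ and a number $H\ge2$. Let $K=C_1H$, with $C_1=C_1(a)$ large, and let $t_j=tK^{-j}$. We always have $\Psi_B(t_{j+1})\le\Psi_B(t_j)+2N\log K$. So the sequence $\Psi_B(t_j)$ cannot double once it exceeds $2N\log K$. Hence for some $j\le j_0=\lceil\log_2(2N\log K)\rceil$ we have $\Psi_B(t_{j+1})\le2\Psi_B(t_j)$. The unit sphere of $V$ is thus covered by its subsets
$$\mathcal K_{j,l}=\{B:\Psi_B(t_j)\ge l,\ \Psi_B(t_{j+1})\le4l\},$$
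with integers $0\le j\le j_0$ and $l\ge k\log(1/t_j)-1$.

For a fixed $B\in\mathcal K_{j,l}$, Gaussian integration gives $\mathbb E\exp\{-a|Bx|^2/(2t_j^2)\}\le e^{-l/2}$. Therefore
$$\mathbb P\big(|Bx|\le t_j\sqrt{l/(2a)}\big)\le e^{-l/4}.$$
Take a union bound over the $Ct_{j+1}\sqrt l$-net from Lemma B.1. For small $w$ the failure probability is at most $4e^{-l/8}$. If there is no failure and $|x|_V\le H$, every $B\in\mathcal K_{j,l}$ satisfies
$$|Bx|\ge t_j\sqrt{l/(2a)}-CHt_{j+1}\sqrt l\ge t_j/(2\sqrt a).$$
Sum over $j$ and $l$, and note that $K^{j_0}\le(2N)^{CH}$. We obtain
$$\mathbb P\big(|x|_V\le H,\ \rho>(2N)^{CH}/t\big)\le Ct^{4q}\qquad(t\le1/k).$$
Consequently $\mathbb E\rho^{2q}\mathbf 1\{|x|_V\le H\}\le(2N)^{CH}$.

The seminorm $|\cdot|_V$ is $s$-Lipschitz. For $H\ge2a$ this gives $\mathbb P(|x|_V>H)\le e^{-cH^2/s^2}\le(2N)^{-cH^2}$. Split according to the integer part of $|x|_V$ and use Cauchy–Schwarz:
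$$\mathbb E\rho^q\le(2N)^C+\sum_{H\ge2a}(2N)^{CH-cH^2}\le(2N)^{C'}.\qquad∎$$

## C Proof of Lemma 1 in the Analysis of Theorem 4

We bound the derivative of the estimator by its fluctuations, and the fluctuations by $w$ times the derivative. When $w$ is small, the two bounds close.

*Step 1: the derivative.* Since $V$ is closed under transposition, $\sum B_kB_k^T=\sum B_k^TB_k$. Moreover
$$\|M_h\|_F\le\gamma|h|,\qquad\|M_h^*y\|_F\le|h|\,|y|_V,\qquad\|MR\|=\rho,\qquad\|R\|=\rho^2 .$$
By (3), $\partial_h\Pi$ is the sum of $(I-\Pi)M_hRM^*$ and its transpose. Also $\langle y,b\rangle=\sum_l\langle B_l^Ty,MRB_l\rangle$. Hence (3) and Cauchy–Schwarz give
$$\|\partial_h\Pi\|_F\le2\rho\gamma|h|,\qquad|\partial_hb|\le2\rho^2\gamma^2|h|.\tag{C.1}$$
Write $\bar\Theta=\mathbb E\tilde\Theta$, $\Delta=\tilde\Theta-\bar\Theta$ and $u=\Delta x+b$. Definition (2) says that $M^*(\tilde\Theta x+b)=P(I-\Pi)$. Differentiating it gives
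$$\partial_h\tilde\Theta=-R\big\{M_h^*(\bar\Theta x+u)+M^*(\bar\Theta h+\Delta h+\partial_hb)+P\,\partial_h\Pi\big\}.\tag{C.2}$$

*Step 2: a good event.* By (A) and (F1), every centered Gaussian vector $y$ in $\mathbb R^N$ satisfies
$$\mathbb E|y|_V^2\le C\|\operatorname{Cov}y\|.\tag{C.3}$$
Let $\phi(x)=(\mathbb E_G|Gx|_V^2)^{1/2}$, with $G$ independent of $x$. Conditioning on $G$ in (C.3) gives $\mathbb E\phi^2\le Cw^2$. The function $\phi$ is $sw$-Lipschitz, while $|x|_V$ and $\sigma_{\min}(M_x)$ are $s$-Lipschitz. By Gaussian concentration, the event
$$\mathcal E=\{\rho\le2a,\ |x|_V\le2a,\ \phi(x)\le Cw\}$$
has probability at least $1-3e^{-c/s^2}$.

The functions $F_U$ (for unit $U$), $\tilde\Theta$, $b$, $u$, $P(xx^T)$, their first derivatives, and $\phi$ are all bounded by a fixed power of $CN(1+\rho)(1+|x|)$. By Lemma B.2, their $L^8$ norms are at most $(2N)^C$. For $F_U$ and $\tilde\Theta$ this does not use the hypothesis on $\bar\Theta$, so the integrability assertion follows. On $\mathcal E^c$, any of these quantities, or a product of two of them, has $L^2$ norm at most
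$$(2N)^Ce^{-c/(4s^2)}\le s\le w,\tag{C.4}$$
provided $s^2\log(2N)$ is small enough.

*Step 3: closing the bounds.* Let $\ell=\|D\tilde\Theta\|_{L^2}<\infty$. By (B.1),
$$\|\Delta\|_{L^2}\le Cw\ell .\tag{C.5}$$
The function $u$ is odd in $x$, so it has mean zero. Its derivative is
$$\partial_{x'}u=\Delta x'+(\partial_{x'}\tilde\Theta)x+\partial_{x'}b .$$
Condition on $x$, and take $L^2$ norms of $|\cdot|_V$ over $x'$. By (C.3), the first and third terms contribute at most $C\|\Delta\|$ and $C\|Db\|$. In the second, $\partial_{x'}\tilde\Theta$ is Gaussian in $V$ with covariance at most $a\|D\tilde\Theta\|^2I$. Applying (F1) to the seminorm $B\mapsto|Bx|_V$ bounds its contribution by $C\|D\tilde\Theta\|\phi(x)$. Thus (F2), (C.1), (C.4) and (C.5) give
$$(\mathbb E|u|_V^2)^{1/2}\le Cw(1+\ell).\tag{C.6}$$
On $\mathcal E$, (C.1) and (C.2) imply
$$\|D\tilde\Theta\|\le C\big(1+|\bar\Theta x|_V+|u|_V+\|\Delta\|\big).$$
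Taking $L^2$ norms and using (C.3)–(C.6), we get $\ell\le C+Cw\ell$. For small $w$ this yields $\ell\le C$. The lemma now follows from (B.1). ∎

## D Proofs of Lemmas 2 and 3 in the Analysis of Theorem 6

### D.1 Proof of Lemma 2

By (4), $\bar\Theta=\Theta$. We have $\partial_hQ=M_h^*x+M^*h=2M^*h$. Adding this to (C.2) gives
$$\begin{aligned}\partial_h(\tilde\Theta+Q)={}&(I-R)\,\partial_hQ-R\,M_h^*\big((\Theta-I)x+u\big)\\&-R\,M^*\big((\Theta-I+\Delta)h+\partial_hb\big)-RP\,\partial_h\Pi .\end{aligned}$$
Since $I-R=R(M^*M-I)$, on $\mathcal E$ the norm of $D(\tilde\Theta+Q)$ is at most
$$C\big(\|M^*M-I\|+|(\Theta-I)x|_V+|u|_V+\|\Theta-I\|+\|\Delta\|+\gamma\big).$$
By (C.3)–(C.6) and $\ell\le C$, we obtain $\|D(\tilde\Theta+Q)\|_{L^2}\le C\kappa$. Inequality (B.1) bounds the first term in the lemma.

For the second term we use a martingale embedding, in the spirit of Eldan, Mikulincer and Zhai (2020). Let $W_t$ be standard Brownian motion in $\mathbb R^N$, let $x_t=\Theta^{-1/2}W_t$, and take $x=x_1$. Put $H_t=M_{x_t}^*\Theta^{-1}M_{x_t}$. By Itô's formula and Lévy's characterization,
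$$Q=2\int_0^1M_{x_t}^*\Theta^{-1/2}\,dW_t=2\int_0^1H_t^{1/2}\,d\beta_t$$
for a standard Brownian motion $\beta$ in $V$. Then $G=-\int_0^1\sqrt{2t}\,d\beta_t$ is standard Gaussian, and
$$Q+\sqrt2G=\int_0^1E_t\,d\beta_t,\qquad E_t=2(H_t^{1/2}-\sqrt t\,I).$$
We have $\|E_t\|\le2\sqrt t\,\|H_t/t-I\|$, and $H_t/t$ has the law of $H_1$. Hence $\|E_t\|_{L^8}\le C\kappa$. So $\tau=\int_0^1\|E_t\|^2dt$ satisfies $\|\tau\|_{L^4}\le C\kappa^2$.

Let $\beta'$ be an independent Brownian motion in $V$, and add $\int_0^1(\|E_t\|^2I-E_t^2)^{1/2}d\beta'_t$ to $Q+\sqrt2G$. By conditional Jensen, this cannot decrease $\nu_2$. The sum is the terminal value of a continuous martingale whose quadratic covariation is a scalar multiple of the identity. By time change it equals $\tilde\beta_\tau$ for a standard Brownian motion $\tilde\beta$ in $V$. Now
$$\nu(\tilde\beta_\tau)\le(\kappa+\tau/\kappa)\,S,\qquad S=\sup_{t\ge0}\frac{\nu(\tilde\beta_t)}{\kappa+t/\kappa}.$$
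By scaling, $S$ has the law of $\sup_t\nu(\tilde\beta_t)/(1+t)$. Doob's inequality on $[0,1]$, time inversion on $[1,\infty)$ and (F1) give $\|S\|_{L^4}\le C\nu_2(G)$. Cauchy–Schwarz yields $\nu_2(Q+\sqrt2G)\le C\kappa\,\nu_2(G)$. ∎

### D.2 Proof of Lemma 3

The derivative of $H$ is controlled by a second Gram matrix of the same type. Let $A'_l$ be the vertical stack of the matrices $\gamma^{-1}A_l^TA_k$, $k=1,\dots,m$. We check that $(A'_l)$ again satisfies (9). Writing $A_u=\sum u_lA_l$,
$$\Big\|\sum_lu_lA'_l\Big\|_F^2=\gamma^{-2}\sum_k\|A_u^TA_k\|_F^2\le|u|^2,$$
$$\sum_lA_l'^TA_l'=\gamma^{-2}\sum_kA_k^T\Big(\sum_lA_lA_l^T\Big)A_k\preceq\gamma^2I .$$
For a block vector $y=(y_k)$,
$$\sum_l|A_l'^Ty|^2=\gamma^{-2}\sum_l\Big|\sum_kA_k^TA_ly_k\Big|^2\le\sum_{l,k}|A_ly_k|^2\le\gamma^2|y|^2 .$$

Let $H'=(\langle A'_kz,A'_lz\rangle)_{k,l}$. Let $L_y$ be the matrix with columns $A_ky$, so that $H=L_z^TL_z$. Then $\partial_iH=K_i+K_i^T$ with $K_i=L_z^TL_{e_i}$. Directly,
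$$\sum_iK_iK_i^T=L_z^T\Big(\sum_kA_kA_k^T\Big)L_z\preceq\gamma^2H,\qquad\sum_iK_i^TK_i=\gamma^2H'.$$
Therefore $\sum_i(\partial_iH)^2\preceq2\gamma^2(H+H')$.

Choose an even $q\ge8$ with $q\asymp\log(2m)$, and write $[Y]_q=(m^{-1}\mathbb E\operatorname{tr}|Y|^q)^{1/q}$. Let $\Lambda$ be the supremum of $[H]_q$ over all $m$-tuples, of any size, that satisfy (9). It is finite, because $\operatorname{tr}H$ is a nonnegative Gaussian quadratic form with mean at most $m$. By (F2) and (F3), every such tuple satisfies
$$[H-\mathbb EH]_q\le C\gamma\sqrt q\,[H+H']_{q/2}^{1/2}\le C\gamma\sqrt{q\Lambda}.$$
Since $\mathbb EH\preceq I$, it follows that $\Lambda\le1+C\gamma\sqrt{q\Lambda}$. As $\gamma^2q\le C$, this gives $\Lambda\le C$. Finally,
$$\|H-\mathbb EH\|_{L^8}\le m^{1/q}[H-\mathbb EH]_q\le C\gamma\sqrt{\log(2m)}.\qquad∎$$
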